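\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{ass}{Assumption}
\newtheorem{lmm}{Lemma}
\newtheorem{prpstn}{Proposition}
\theoremstyle{definition}
\newtheorem{dfntn}{Definition}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ih}{\mathcal{I}_h}
\newcommand{\Th}{\mathcal{T}_h}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\Kh}{\widehat{K}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Div}{div}

\title{Finite element methods on flat and tangled meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Lagrange finite elements for the Poisson equation on meshes whose cells may be flat or inverted, in any proportion and any arrangement. We only assume that a ball of radius $h$ meets a bounded number of cells.
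We first prove that the tempered finite element method converges on every untangled simplicial mesh of this kind, and we determine its worst-case order, which is half the usual one. No scheme assembled cell by cell does better.
We then construct a scheme with the same unknowns which has the optimal order in $H^1$ and $L^2$ and a condition number $O(h^{-2})$ on all these meshes, tangled ones included. It applies to simplices, quadrilaterals and hexahedra of any degree.
\end{abstract}

\section{Introduction}

Does a finite element computation need a mesh with positive Jacobians? Delaunay tetrahedralizations contain slivers, interface tracking produces whole bands of flat cells \cite{xmesh}, and morphing or hexahedral meshing often turns cells inside out \cite{prabhune}. We address this question for the model problem
\begin{equation}\label{eq:poisson}
-\Delta u=f\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega,
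\end{equation}
where $\Omega\subset\R^n$, $n\in\{2,3\}$, is a bounded Lipschitz polytope and $f\in L^2(\Omega)$. Our hypothesis on the mesh is a counting condition: the cells have diameter at most $h$, and a ball of radius $h$ meets a bounded number of them. Nothing is assumed about angles, volumes or orientations.

Our first aim is to settle the convergence of the \textit{tempered finite element method} of Quiriny, Ku\v{c}era, Lambrechts, Mo\"es and Remacle \cite{tfem}. This method replaces the Jacobian $J$ by $\max(J,J_{\min})$ in the denominator of each cell matrix. It is analyzed in \cite{tfem} for a mesh with a band of flat triangles and is developed for tetrahedra in \cite{slivers}. To our knowledge, no estimate is available for a general arrangement of flat cells. We give one that depends only on their number (Theorem~\ref{th:tfem}). Under the counting condition, the worst-case orders for linear elements are $1/2$ in energy and $1$ in $L^{n/(n-1)}$. We show in two dimensions that both are attained, and that no positive scheme assembled cell by cell improves the second. On tangled meshes all such schemes can diverge (Theorem~\ref{th:cellwise}).

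Our second aim is to recover the full order. We start from the idea used by Duprez, Lleras and Lozinski \cite{dll} for isolated degenerate cells: put the bad cell in a patch of regular size, represent the function there by a single polynomial, and penalize the difference. Their polynomial is extended from a good cell. Their scheme needs a bounded number of well separated patches, and their computations show that it does not converge otherwise. We determine the polynomial instead from Green's formula, written on the reference cell with signed Jacobians. This formula contains no division by $J$, and its terms can be bounded independently of the shape and orientation of the cell (Lemma~\ref{lem:trace}). A patch may then be disconnected or folded, and need not contain any good cell. The resulting scheme is symmetric positive definite, optimally convergent and well conditioned on every mesh satisfying the counting condition (Theorem~\ref{th:main}, Propositions~\ref{prop:cond} and~\ref{prop:patches}). It couples the nodes of a patch, and some enlargement of the stencil is unavoidable (Theorem~\ref{th:stencil}).

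Let us place these results in the literature. The standard method converges under the maximum angle condition \cite{ba}, which is not necessary \cite{hkk}. It can diverge when flat cells form bands \cite{ba,oswald,kucera}, even under the counting condition, so that the scheme has to be modified. A weak Galerkin method with discontinuous unknowns is proposed for degenerate meshes in \cite{zhang}. Sukumar and Tupek \cite{sukumar} merge bad cells with their neighbors into virtual elements. Our patch form is also of the virtual element type \cite{vem}, whose lowest order version goes back to \cite{flanagan}, and our energy estimate follows the consistency and stability argument of \cite{vem}. The existing analyses of that method allow small faces or some anisotropy \cite{brennersung,caochen}, but they concern polytopes that partition the domain and obey shape conditions. For tangled meshes, Danczyk and Suresh \cite{danczyk} introduced the oriented sum of the overlapping pieces, which we use, and Prabhune and Suresh \cite{prabhune} treated inverted quadrilaterals and hexahedra. These methods are supported by patch tests and computations. We know of no earlier error estimate on general tangled meshes.

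Section~\ref{sec:tfem} deals with the tempered method and Section~\ref{sec:scheme} with the new scheme. Section~\ref{sec:lower} contains the lower bounds.

\section{Approximation by tempered finite elements on arbitrary meshes}\label{sec:tfem}

Throughout, $\Th$ is a mesh whose cells have diameter at most $h\le1$. The counting condition reads as follows.

\begin{ass}\label{ass:count}
Every ball of radius $h$ meets at most $M_0$ cells.
\end{ass}

It holds for any triangulation whose vertices are at mutual distance at least $ch$. It also holds for a quasi-uniform mesh after arbitrary displacements of size $O(h)$ of its vertices.

\medskip
\noindent\textbf{Notation.} We write $\|\cdot\|_{s,A}$ and $|\cdot|_{s,A}$ for the norm and seminorm of $H^s(A)$, and $\Ih$ for nodal interpolation. The positive constants $c,C$ depend only on $\Omega$, on the polynomial degree and on the constants named in the hypotheses.

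We use three classical facts \cite{bs,grisvard}. Functions in $H^s(\Omega)$ have bounded extensions to $H^s(\R^n)$, denoted by the same letter. If $\Omega$ is convex, the solution of \eqref{eq:poisson} satisfies $\|u\|_{2,\Omega}\le C\|f\|_{0,\Omega}$. Finally, if $B$ is a ball or a cube of size $h_B$ and $w\in H^{s+1}(B)$, $s\ge1$, the averaged Taylor polynomial $p\in\mathbb{P}_s$ of $w$ satisfies
\begin{equation}\label{eq:bh}
h_B^{n/2-1}\|w-p\|_{L^\infty(B)}+|w-p|_{1,B}+h_B|w-p|_{2,B}\le Ch_B^{s}|w|_{s+1,B}.
\end{equation}

In this section $\Th$ is a conforming simplicial mesh in the usual sense and $V_h\subset H^1_0(\Omega)$ is the space of continuous piecewise linear functions. We take the threshold $\tau=h^{n+1}$, which for $n=2$ is the scaling recommended in \cite{tfem}, and set
\[
m_K:=\max(|K|,\tau),\qquad d|_K:=\frac{|K|}{m_K},\qquad |v|_d^2:=\int_\Omega d\,|\nabla v|^2 .
\]
The tempered solution $u_\tau\in V_h$ is defined by
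\begin{equation}\label{eq:tfem}
\int_\Omega d\,\nabla u_\tau\cdot\nabla v=\int_\Omega fv\quad\mbox{for all }v\in V_h.
\end{equation}

\begin{thrm}\label{th:tfem}
Let $h\le c_0\le 1$, let $N_d$ be the number of cells with $|K|<c_0h^n$, and let $u\in W^{2,\infty}(\Omega)$. On every mesh,
\begin{equation}\label{eq:tfemH1}
|u-u_\tau|_d\le C\big(h^2+N_dh^{n+1}\big)^{1/2}\|u\|_{W^{2,\infty}(\Omega)}.
\end{equation}
Under Assumption \ref{ass:count}, the right-hand side is at most $Ch^{1/2}\|u\|_{W^{2,\infty}(\Omega)}$. If in addition $\Omega$ is convex, then
\begin{equation}\label{eq:tfemL2}
\|u-u_\tau\|_{L^{n/(n-1)}(\Omega)}\le Ch\|u\|_{W^{2,\infty}(\Omega)}.
\end{equation}
\end{thrm}

\begin{rmrk}
The norm $|\cdot|_d$ controls the $H^1$ seminorm on the cells with $|K|\ge\tau$. Moreover, $\|\nabla v\|_{L^1(\Omega)}\le(|\Omega|+N_d\tau)^{1/2}|v|_d$. The method therefore converges in $W^{1,1}(\Omega)$ as soon as $N_d=o(h^{-n-1})$. It has the optimal order $h$ if $N_d=O(h^{1-n})$, which covers curved or intersecting bands and sheets of slivers.
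\end{rmrk}

The proof rests on two lemmas.

\begin{lmm}\label{lem:simplex}
For every cell $K$, every $w\in C(K)$ and every $p\in\mathbb{P}_1$,
\[
|K|\,\big|\nabla(\Ih w-p)|_K\big|\le Ch^{n-1}\|w-p\|_{L^\infty(K)}.
\]
\end{lmm}

\begin{proof}
We have $\Ih w-p=\sum_i(w-p)(x_i)\lambda_i$ in barycentric coordinates, and $n|K||\nabla\lambda_i|$ is the measure of the facet opposite to $x_i$.
\end{proof}

\begin{lmm}\label{lem:moll}
Let $\Omega$ be convex and let Assumption \ref{ass:count} hold. Let $e\in H^1_0(\Omega)$ be extended by zero and let $e_\rho=\rho*e$, where $\rho$ is the standard even mollifier of radius $h$. Then, with $n'=n/(n-1)$,
\[
\|e-e_\rho\|_{L^{n'}(\R^n)}+\|e_\rho\|_{0,\R^n\setminus\Omega}\le Ch|e|_d .
\]
\end{lmm}

\begin{proof}
Tile $\R^n$ by cubes $Q$ of side $h$. Let $Q^*$ be the concentric cube of side $3h$ and $s_Q=\|\nabla e\|_{L^1(Q^*)}$. Since $\int_K d^{-1}=m_K\le h^n$ and $Q^*$ meets at most $C$ cells, the Cauchy--Schwarz inequality gives
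\[
\sum_Q s_Q^2\le Ch^n|e|_d^2 .
\]
By the Sobolev--Poincar\'e inequality there are constants $c_Q$ such that
\[
\|e-c_Q\|_{L^{n'}(Q^*)}\le Cs_Q,\qquad\mbox{hence}\qquad |e_\rho-c_Q|\le Ch^{1-n}s_Q\ \mbox{ on }Q .
\]
Thus $\|e-e_\rho\|_{L^{n'}(Q)}\le Cs_Q$. At most $Ch^{-n}$ of the $s_Q$ are nonzero and $n'\le2$, so H\"older's inequality bounds the first term by $Ch^{n/2-n/n'}h^{n/2}|e|_d=Ch|e|_d$.

If $Q\not\subset\Omega$, then by convexity $e$ vanishes on a half ball of radius $h$ contained in $Q^*$, and we may take $c_Q=0$. The square of the second term is therefore at most $Ch^{2-n}\sum_Qs_Q^2\le Ch^2|e|_d^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tfem}]
Normalize $\|u\|_{W^{2,\infty}(\Omega)}=1$ and let $e=u-u_\tau$. For any bounded field $F$,
\begin{equation}\label{eq:weights}
\int_K d\,|F|^2\le\frac{\big(|K|\,\|F\|_{L^\infty(K)}\big)^2}{m_K},\qquad
\int_K\frac{(1-d)^2}{d}|F|^2\le\tau\|F\|^2_{L^\infty(K)},
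\end{equation}
and the second integral vanishes unless $|K|<\tau$. By \eqref{eq:tfem},
\begin{equation}\label{eq:galerkin}
\int_\Omega d\,\nabla e\cdot\nabla v=-\int_\Omega(1-d)\nabla u\cdot\nabla v\quad\mbox{for all }v\in V_h .
\end{equation}
As $\tau\le c_0h^n$, the right-hand side is bounded by $C(N_d\tau)^{1/2}|v|_d$. The choice $v=\Ih u-u_\tau$ gives
\[
|e|_d\le2|u-\Ih u|_d+C(N_d\tau)^{1/2}.
\]
Lemma \ref{lem:simplex} with a Taylor polynomial yields $|K|\,\|\nabla(u-\Ih u)\|_{L^\infty(K)}\le Ch^{n+1}$. By \eqref{eq:weights}, the cell $K$ contributes at most $Ch^{2n+2}/m_K$ to $|u-\Ih u|_d^2$. This is always at most $Ch^{n+1}$, and at most $Ch^2|K|$ if $|K|\ge c_0h^n$. This proves \eqref{eq:tfemH1}. Under Assumption \ref{ass:count} there are at most $Ch^{-n}$ cells, so $|e|_d\le Ch^{1/2}$.

Now let $\Omega$ be convex. Let $z\in H^1_0(\Omega)$ solve $-\Delta z=e_\rho$ in $\Omega$, and extend it so that $Z:=\|z\|_{2,\R^n}\le C\|e_\rho\|_{0,\Omega}$. Put $\sigma=\rho*\nabla z$. Since $\int_\Omega\sigma\cdot\nabla e=-\int_{\R^n}e_\rho\Delta z$, Lemma \ref{lem:moll} gives
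\begin{equation}\label{eq:dualtfem}
\|e_\rho\|^2_{0,\Omega}\le\int_\Omega\sigma\cdot\nabla e+Ch|e|_dZ .
\end{equation}
Let $B_K$ be the ball of radius $2h$ around a vertex of $K$, and $\omega_K=h^{-n/2}\|z\|_{2,B_K}$. By Assumption \ref{ass:count},
\[
\sum_Kh^n\omega_K^2\le CZ^2,\qquad \sum_Kh^n\omega_K\le CZ .
\]
Let $p_K\in\mathbb{P}_1$ be given by \eqref{eq:bh} for $z$ on $B_K$. On $K$ we have $|\sigma|\le C\omega_K$, $|\sigma-\nabla p_K|\le Ch\omega_K$ and $|z-p_K|\le Ch^2\omega_K$. By Lemma \ref{lem:simplex}, the field $F=\sigma-\nabla\Ih z$ satisfies $|K|\,\|F\|_{L^\infty(K)}\le C\tau\omega_K$. Using \eqref{eq:galerkin} with $v=\Ih z$, we write
\[
\int_\Omega\sigma\cdot\nabla e=\int_\Omega(1-d)\sigma\cdot\nabla e+\int_\Omega d\,F\cdot\nabla e-\int_\Omega(1-d)\nabla u\cdot(\sigma-F).
\]
By \eqref{eq:weights}, the first two terms are at most $C(\sum_K\tau\omega_K^2)^{1/2}|e|_d\le ChZ$. The third only involves cells with $|K|<\tau$, so it is at most $C\sum_K\tau\omega_K\le ChZ$. Hence $\|e_\rho\|_{0,\Omega}\le Ch$ by \eqref{eq:dualtfem}, and Lemma \ref{lem:moll} gives \eqref{eq:tfemL2}.
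\end{proof}

\section{An optimal and well conditioned scheme on tangled meshes}\label{sec:scheme}

We now drop the requirement that the cells partition $\Omega$. Let $\Kh$ be the unit simplex or the unit cube, and let $S_k$ be $\mathbb{P}_k$ or $\mathbb{Q}_k$ accordingly, with equispaced Lagrange nodes and $k\ge1$.

\begin{dfntn}\label{def:mesh}
A \textit{generalized mesh} $\Th$ is a finite family of copies $K$ of $\Kh$, some of whose facets are glued in pairs by affine bijections reversing the boundary orientation, together with maps $X_K\in S_1^n$ from $\Kh$ to $\overline\Omega$ that agree on glued facets. The remaining facets are mapped into $\partial\Omega$ and, counted with their orientation, cover it exactly once.
\end{dfntn}

The Jacobian $J_K=\det DX_K$ may vanish or change sign. Diameters, inclusions and Assumption \ref{ass:count} refer to the images $X_K(\Kh)$. For example, if $\Omega$ is convex, one can start from any conforming mesh and move its interior vertices anywhere in $\overline\Omega$.

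The \textit{nodes} are the Lagrange nodes of the cells, identified through the gluing. Node $i$ has a position $x_i\in\overline\Omega$, and different nodes may have the same position. A nodal vector $v=(v_i)$ defines a polynomial $v_K\in S_k$ on each cell. We denote by $V_h$ the space of nodal vectors vanishing on the unglued facets, and set $(\Ih w)_i=w(x_i)$.

To obtain a function on $\Omega$, we add the overlapping pieces with their signs, as in \cite{danczyk}:
\[
\overline{v}_K(x):=\sum_{\xi:\ X_K(\xi)=x,\ J_K(\xi)\ne0}\operatorname{sign}J_K(\xi)\,v_K(\xi),\qquad
\overline v:=\sum_K\overline v_K .
\]
By B\'ezout's theorem the first sum has at most $n^n$ terms. We write $\mu_K$ for the function $\overline v_K$ obtained with $v_K=1$. The area formula gives
\begin{equation}\label{eq:area}
\int_{\Kh}\varphi(X_K)\,v_KJ_K=\int_\Omega\varphi\,\overline v_K .
\end{equation}
With $\widehat\nabla$ the gradient on $\Kh$, we define
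\[
G_Kv:=(\cof DX_K)\widehat\nabla v_K,\qquad b_K(v,\sigma):=\int_{\Kh}\sigma(X_K)\cdot G_Kv .
\]
On an ordinary mesh, $\overline v$ is the usual finite element function and $b_K(v,\sigma)=\int_K\sigma\cdot\nabla \overline v$. For a set $P$ of cells, we denote by $\mu_P$ and $b_P$ the sums of $\mu_K$ and $b_K$ over $K\in P$, and by $\mathcal N_P$ the set of its nodes.

\begin{ass}\label{ass:patch}
The cells are partitioned into patches $P$ of at most $M$ cells. Each $P$ lies in a closed cube $B_P$ of side $h_P\le c_1h$, and no point belongs to more than $M$ of these cubes. Each patch is of one of two types.
\begin{itemize}
\item A \textit{regular} patch is a single cell $K$ with $J_K\ge c_0h_P^n$ on $\Kh$.
\item A \textit{damaged} patch satisfies
\begin{equation}\label{eq:pos}
\int_\Omega\mu_P\,q^2\ge c_0\|q\|^2_{0,B_P}\quad\mbox{for all }q\in\mathbb{P}_{k-1}.
\end{equation}
\end{itemize}
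\end{ass}

For $k=1$, condition \eqref{eq:pos} says that the total signed volume of the patch is at least $c_0h_P^n$. We show in Subsection \ref{sec:patches} that such patches always exist under Assumption \ref{ass:count}.

\subsection{The scheme}

On a regular patch we keep the standard form
\[
a_P(v,w):=\int_{\Kh}\frac{G_Kv\cdot G_Kw}{J_K}.
\]
On a damaged patch, \eqref{eq:pos} allows us to define $\pi_Pv\in\mathbb{P}_k$ by
\begin{equation}\label{eq:pi}
\int_\Omega\mu_P\nabla\pi_Pv\cdot\nabla p=b_P(v,\nabla p)\quad\mbox{for all }p\in\mathbb{P}_k,
\end{equation}
together with $\sum_{i\in\mathcal N_P}(v_i-\pi_Pv(x_i))=0$. We then set
\[
a_P(v,w):=\int_\Omega\mu_P\nabla\pi_Pv\cdot\nabla\pi_Pw
+h_P^{n-2}\sum_{i\in\mathcal N_P}\big(v_i-\pi_Pv(x_i)\big)\big(w_i-\pi_Pw(x_i)\big).
\]
The scheme is: find $u_h\in V_h$ such that
\begin{equation}\label{eq:scheme}
a_h(u_h,v):=\sum_Pa_P(u_h,v)=l(v):=\int_\Omega f\,\overline v\quad\mbox{for all }v\in V_h .
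\end{equation}

\begin{rmrk}
By \eqref{eq:area}, all these integrals are computed on the reference cell, and the overlaps between cells are never needed. For $k=1$,
\[
\nabla\pi_Pv=\Big(\sum_{K\in P}\int_{\Kh}G_Kv\Big)\Big/\Big(\sum_{K\in P}\int_{\Kh}J_K\Big).
\]
\end{rmrk}

\subsection{\textit{A priori} estimate}

We measure the gradient error by
\[
E^2:=\sum_{\{K\}\ \rm regular}\int_{\Kh}\Big|\nabla u(X_K)-\frac{G_Ku_h}{J_K}\Big|^2J_K
+\sum_{P\ \rm damaged}|u-\pi_Pu_h|^2_{1,B_P\cap\Omega}.
\]
The regular cells and the cubes of the damaged patches cover $\Omega$, by Lemma \ref{lem:green} below.

\begin{thrm}\label{th:main}
Under Assumption \ref{ass:patch}, the form $a_h$ is positive definite on $V_h$. If $u\in H^{s+1}(\Omega)$ for an integer $1\le s\le k$, then
\[
E\le Ch^s\|u\|_{s+1,\Omega}.
\]
If in addition $\Omega$ is convex, then
\[
\|u-\overline{u_h}\|_{0,\Omega}\le Ch^{s+1}\|u\|_{s+1,\Omega}.
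\]
\end{thrm}

We first establish four lemmas, all under Assumption \ref{ass:patch}. They involve the seminorm
\[
[v]_P:=h_P^{n/2-1}\osc_Pv,\qquad \osc_Pv:=\max_{i,j\in\mathcal N_P}|v_i-v_j|,
\]
which does not depend on the shape of the cells.

\begin{lmm}\label{lem:trace}
For every nodal vector $v$ and every $\sigma\in C^1(B_P)^n$,
\[
|b_P(v,\sigma)|\le C[v]_P\big(\|\sigma\|_{0,B_P}+h_P|\sigma|_{1,B_P}\big).
\]
In particular, $b_P(v,\cdot)$ extends by continuity to $H^1(B_P)^n$.
\end{lmm}

\begin{proof}
Take the axes parallel to the sides of $B_P$, and let $K\in P$. We have $|\widehat\nabla v_K|\le C\osc_Pv$ on $\Kh$. Fix indices $i,j$. Let $\xi'$ be $\xi$ without its $j$th coordinate, and let $x'$, $X_K'$, $B'$ be obtained from $x$, $X_K$, $B_P$ by removing the $i$th coordinate.

For fixed $\xi_j$, the entry $(\cof DX_K)_{ij}$ is, up to its sign, the Jacobian of the polynomial map $\xi'\mapsto X_K'(\xi)$. By B\'ezout's theorem, each point has at most $C$ preimages at which this Jacobian is nonzero. The area formula in dimension $n-1$ then gives
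\begin{align*}
\int|\sigma(X_K)|\,|(\cof DX_K)_{ij}|\,d\xi'&\le C\int_{B'}\max_{x_i}|\sigma|\,dx'\\
&\le C\int_{B_P}\big(h_P^{-1}|\sigma|+|\partial_i\sigma|\big).
\end{align*}
We integrate in $\xi_j$, sum over $i$, $j$ and $K$, and apply the Cauchy--Schwarz inequality on $B_P$.
\end{proof}

\begin{lmm}[Green's formula]\label{lem:green}
We have $\sum_P\mu_P=1$ almost everywhere in $\Omega$, and
\[
\sum_Pb_P(v,\sigma)=-\int_\Omega\overline v\,\Div\sigma\quad\mbox{for all }v\in V_h,\ \sigma\in H^1(\R^n)^n .
\]
\end{lmm}

\begin{proof}
By Lemma \ref{lem:trace} we may assume that $\sigma$ is smooth. The Piola identity states that the divergence of $(\cof DX_K)^T\sigma(X_K)$ on $\Kh$ equals $J_K(\Div\sigma)(X_K)$. It does not require $X_K$ to be invertible. With \eqref{eq:area}, it gives for any nodal vector
\[
b_K(v,\sigma)+\int_\Omega\overline v_K\Div\sigma=\int_{\partial\Kh}v_K\,\sigma(X_K)\cdot(\cof DX_K)\widehat\nu ,
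\]
where $\widehat\nu$ is the outer normal. The vector $(\cof DX_K)\widehat\nu$ is the oriented area element of the image of the facet, so the contributions of glued facets cancel. For $v\in V_h$ the other facets contribute nothing, which is the second claim. For $v=1$ they contribute $\int_{\partial\Omega}\sigma\cdot\nu=\int_\Omega\Div\sigma$. Every smooth function is a divergence, so the first claim follows.
\end{proof}

\begin{lmm}[Consistency and stability]\label{lem:local}
For every patch, every nodal vector $v$, every $p\in\mathbb{P}_k$ and every $\sigma\in H^1(B_P)^n$,
\begin{gather}
b_P(\Ih p,\sigma)=\int_\Omega\mu_P\nabla p\cdot\sigma,\qquad a_P(\Ih p,v)=b_P(v,\nabla p),\label{eq:cons}\\
c[v]_P^2\le a_P(v,v)\le C[v]_P^2 .\label{eq:stab}
\end{gather}
On a damaged patch we also have $|\pi_Pv|_{1,B_P}\le C[v]_P$.
\end{lmm}

\begin{proof}
Since $p\circ X_K\in S_k$, we have $(\Ih p)_K=p\circ X_K$, and hence $G_K\Ih p=J_K\nabla p(X_K)$. This gives the first identity, and the second one on regular patches. On a damaged patch the first identity implies $\pi_P\Ih p=p$, and the second reduces to \eqref{eq:pi}.

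On a regular patch, $|DX_K|\le Ch_P$ and $c_0h_P^n\le J_K\le Ch_P^n$. Thus $|G_Kv|$ is comparable to $h_P^{n-1}|\widehat\nabla v_K|$, and \eqref{eq:stab} follows from the equivalence of norms on $S_k/\R$.

On a damaged patch, we combine \eqref{eq:pos}, \eqref{eq:pi}, Lemma \ref{lem:trace} and the inverse inequality on the cube:
\[
c_0|\pi_Pv|^2_{1,B_P}\le\int_\Omega\mu_P|\nabla\pi_Pv|^2=b_P(v,\nabla\pi_Pv)\le C[v]_P|\pi_Pv|_{1,B_P}.
\]
So $|\pi_Pv|_{1,B_P}\le C[v]_P$, and the first term of $a_P(v,v)$ is at most $C[v]_P^2$. By scaling, $[\Ih\pi_Pv]_P\le C|\pi_Pv|_{1,B_P}$. The vector $r=v-\Ih\pi_Pv$ has zero mean on $\mathcal N_P$, so the second term of $a_P(v,v)$ is comparable to $[r]_P^2$. The upper bound now follows from $[r]_P\le C[v]_P$, and the lower bound from $[v]_P\le[r]_P+C|\pi_Pv|_{1,B_P}$.
\end{proof}

\begin{lmm}[Poincar\'e inequality]\label{lem:poincare}
For all $v\in V_h$,
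\[
\sum_Ph_P^n\max_{i\in\mathcal N_P}v_i^2\le C\sum_P[v]_P^2 .
\]
\end{lmm}

\begin{proof}
Let $v_P^*=\max_{i\in\mathcal N_P}|v_i|$ and define $w\in V_h$ by $w_i=v_i^2$, so that $\osc_Pw\le2v_P^*\osc_Pv$. For $K\in P$ we have $|w_K-(v_P^*)^2|\le C\osc_Pw$ and $|J_K|\le Ch_P^n$. The signed volume of $P$ is at least $ch_P^n$. Hence
\[
\int_\Omega\overline w=\sum_K\int_{\Kh}w_KJ_K\ge\sum_Ph_P^n\big(c(v_P^*)^2-C\osc_Pw\big).
\]
Now apply Lemma \ref{lem:green} with a field equal to $x/n$ near $\overline\Omega$. Since $|G_Kw|\le Ch_P^{n-1}\osc_Pw$, we get $\int_\Omega\overline w\le C\sum_Ph_P^{n-1}\osc_Pw$. Therefore
\[
\sum_Ph_P^n(v_P^*)^2\le C\sum_Ph_P^{n/2}v_P^*\,[v]_P ,
\]
and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Positive definiteness follows from \eqref{eq:stab} and Lemma \ref{lem:poincare}. Introduce the residuals
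\[
R_P(w,v):=a_P(\Ih w,v)-b_P(v,\nabla w),\qquad R:=\sum_PR_P .
\]
By \eqref{eq:cons}, $R_P(w,v)$ is unchanged if we subtract a polynomial of $\mathbb{P}_k$ from $w$. Subtracting the one given by \eqref{eq:bh} on $B_P$, and using \eqref{eq:stab} and Lemma \ref{lem:trace}, we obtain
\begin{equation}\label{eq:res}
|R_P(w,v)|\le Ch_P^{j}|w|_{j+1,B_P}[v]_P,\qquad 1\le j\le k .
\end{equation}
Let $p_P\in\mathbb{P}_s$ be given by \eqref{eq:bh} for $u$ on $B_P$, and set $\varepsilon_P=h_P^s|u|_{s+1,B_P}$. By the bounded overlap of the cubes,
\[
\varepsilon:=\Big(\sum_P\varepsilon_P^2\Big)^{1/2}\le Ch^s\|u\|_{s+1,\Omega}.
\]

\textit{Gradient error.} Let $e=\Ih u-u_h\in V_h$. Lemma \ref{lem:green} with $\sigma=\nabla u$ gives
\begin{equation}\label{eq:erreq}
a_h(e,v)=R(u,v)\quad\mbox{for all }v\in V_h .
\end{equation}
Taking $v=e$, we find $\sum_P[e]_P^2\le C\varepsilon^2$. The vector $r^P=\Ih p_P-u_h$ satisfies $[r^P]_P\le C\varepsilon_P+[e]_P$. On a damaged patch, $u-\pi_Pu_h=(u-p_P)+\pi_Pr^P$. On a regular patch,
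\[
\nabla u(X_K)-G_Ku_h/J_K=\nabla(u-p_P)(X_K)+G_Kr^P/J_K .
\]
In both cases, \eqref{eq:bh} and Lemma \ref{lem:local} bound the contribution to $E^2$ by $C(\varepsilon_P^2+[e]_P^2)$. Hence $E\le C\varepsilon$.

\textit{Error in $L^2$.} Since $\sum_P\mu_P=1$, we have almost everywhere in $\Omega$
\[
\overline{\Ih u}-u=\sum_P\Big(\sum_{K\in P}\overline{\Ih(u-p_P)}_K-\mu_P(u-p_P)\Big).
\]
The term of index $P$ is supported in $B_P$ and bounded by $C\|u-p_P\|_{L^\infty(B_P)}$. Thus
\begin{equation}\label{eq:intL2}
\|\overline{\Ih u}-u\|_{0,\Omega}\le Ch\varepsilon ,
\end{equation}
and it remains to estimate $\overline e$.

Let $z\in H^1_0(\Omega)$ solve $-\Delta z=\overline e$, and extend it so that $Z:=\|z\|_{2,\R^n}\le C\|\overline e\|_{0,\Omega}$. Let $q_P\in\mathbb{P}_1$ be given by \eqref{eq:bh} for $z$ on $B_P$. By Lemma \ref{lem:green} and \eqref{eq:erreq},
\begin{align*}
\|\overline e\|^2_{0,\Omega}&=\sum_Pb_P(e,\nabla z)=a_h(\Ih z,e)-R(z,e)\\
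&=\sum_PR_P(u,\Ih q_P)+\sum_PR_P\big(u,\Ih(z-q_P)\big)-R(z,e).
\end{align*}
By \eqref{eq:res} and \eqref{eq:bh}, the last two terms are at most $Ch\varepsilon Z$. For the first one, put
\[
\Lambda_P(\sigma):=b_P(\Ih u,\sigma)-\int_\Omega\mu_P\nabla u\cdot\sigma .
\]
By \eqref{eq:cons}, we have $R_P(u,\Ih q_P)=\Lambda_P(\nabla q_P)$, and $u$ may be replaced by $u-p_P$ in $\Lambda_P$. Lemma \ref{lem:trace} then gives
\[
|\Lambda_P(\sigma)|\le C\varepsilon_P\big(\|\sigma\|_{0,B_P}+h_P|\sigma|_{1,B_P}\big),
\]
so that $\sum_P|\Lambda_P(\nabla(z-q_P))|\le Ch\varepsilon Z$. Finally, Lemma \ref{lem:green} and \eqref{eq:intL2} yield
\[
\sum_P\Lambda_P(\nabla z)=\int_\Omega\overline e\;\overline{\Ih u}-\int_\Omega\nabla u\cdot\nabla z
=\int_\Omega\overline e\,\big(\overline{\Ih u}-u\big)\le Ch\varepsilon\|\overline e\|_{0,\Omega}.
\]
We conclude that $\|\overline e\|_{0,\Omega}\le Ch\varepsilon$.
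\end{proof}

\subsection{Conditioning}

\begin{prpstn}\label{prop:cond}
Suppose that Assumption \ref{ass:patch} holds with $h_P\ge c_2h$ for all $P$. Then the matrix $\bA$ of $a_h$ in the nodal basis satisfies
\[
\kappa(\bA):=\|\bA\|_2\|\bA^{-1}\|_2\le Ch^{-2}.
\]
\end{prpstn}

\begin{proof}
A patch has at most $C$ nodes. A node belongs to at most $M$ patches, because its position lies in each of their cubes. By \eqref{eq:stab} and Lemma \ref{lem:poincare},
\[
ch^n\sum_iv_i^2\le a_h(v,v)\le Ch^{n-2}\sum_iv_i^2\quad\mbox{for all }v\in V_h .\qedhere
\]
\end{proof}

\subsection{Construction of the patches}\label{sec:patches}

\begin{prpstn}\label{prop:patches}
Let $\Th$ be a generalized mesh satisfying Assumption \ref{ass:count}, with $h\le h_0$. Then its cells can be grouped so that Assumption \ref{ass:patch} holds with $h_P\ge h$. The constants $h_0,c_0,c_1,M$ depend only on $\Omega$, $k$ and $M_0$.
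\end{prpstn}

\begin{proof}
Let $r=Lh$, where $L\ge1$ is fixed below, and let $h_0=\min(1,\operatorname{diam}\Omega/L)$. Choose a maximal $r$-separated set $\{z_j\}\subset\overline\Omega$. Let $W_j$ be the intersection of the closed Voronoi cell of $z_j$ with the closed ball of radius $r$ around $z_j$. The sets $W_j$ are convex, cover $\overline\Omega$ and have disjoint interiors. Each contains the ball of radius $r/2$ around $z_j$. As $\Omega$ is Lipschitz, $W_j\cap\Omega$ contains a ball of radius $cr$.

Assign each cell to one of the sets $W_j$ that it meets, and call the resulting groups $P_j$. The group $P_j$ lies in the cube $B_j$ of side $4r$ centered at $z_j$.

Let $x$ be at distance greater than $h$ from $\partial W_j$. If $x\in W_j$, all the cells containing $x$ belong to $P_j$. Otherwise none of them does. The identity $\sum_K\mu_K=1$ in Lemma \ref{lem:green} was proved using only Definition \ref{def:mesh}. It shows that $\mu_{P_j}$ is the indicator function of $W_j\cap\Omega$ outside a set of measure at most $Chr^{n-1}$. Moreover $|\mu_{P_j}|\le n^nM_0$ everywhere. Hence, for $q\in\mathbb{P}_{k-1}$,
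\[
\int_\Omega\mu_{P_j}q^2\ge\int_{W_j\cap\Omega}q^2-Chr^{n-1}\|q\|^2_{L^\infty(B_j)}
\ge\Big(c-\frac CL\Big)r^n\|q\|^2_{L^\infty(B_j)},
\]
with $c$ and $C$ independent of $L$. The choice $L=\max(1,2C/c)$ gives \eqref{eq:pos}. The number of cells in $P_j$ is bounded by Assumption \ref{ass:count}, and the overlap of the cubes by the separation of the points $z_j$.
\end{proof}

\begin{rmrk}
A group made only of cells with $J_K\ge c_0h^n$ can be split into regular patches with $h_P=h$. The scheme is then the standard one outside an $O(h)$ neighborhood of the bad cells. The construction above is designed for the worst case, and smaller patches may be used whenever they satisfy \eqref{eq:pos}.
\end{rmrk}

\section{Lower bounds on a model mesh}\label{sec:lower}

In this section $k=1$, $\Omega=(0,1)^2$ and $h=1/m$ with $m$ a large integer. We use a variant of the mesh of \cite{ba} with two alternating layer heights. Given $\eta\in[-h/2,h^3]$, put
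\[
t=h-(1-h)\eta,\qquad H=t+\eta=h(1+\eta).
\]
Define horizontal lines by $y_0=0$, $y_{2j+1}=y_{2j}+t$ and $y_{2j+2}=y_{2j+1}+\eta$, so that $y_{2m-1}=1$. The vertices have abscissas in $h\mathbb{Z}$ on the even lines and in $h(\mathbb{Z}+\frac12)\cup\{0,1\}$ on the odd lines. Consecutive lines are joined in zigzag.

Away from the boundary, the cells are isosceles with base $h$. The \textit{thick} ones have height $t$ and are well shaped. The \textit{thin} ones have signed height $\eta$, and they are inverted if $\eta<0$. Assumption \ref{ass:count} holds uniformly with mesh size $2h$, so the scheme \eqref{eq:scheme} has an $L^2$ error $O(h^2)$ on these meshes.

\subsection{Schemes assembled cell by cell}

\begin{dfntn}
A \textit{cellwise scheme} reads $\sum_Ka_K(u_h,v)=l(v)$ for all $v\in V_h$, where
\begin{itemize}
\item each $a_K$ is a symmetric positive semidefinite form in the three nodal values of $K$, vanishing on constants;
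\item any isometry between two cells of the same orientation, or of a cell onto itself, carries one form to the other;
\item $a_K$ is the standard form on the thick cells.
\end{itemize}
\end{dfntn}

The forms may depend on $h$ and $\eta$ in any way. The standard and the tempered methods are examples.

\begin{thrm}\label{th:cellwise}
Let $u=\sin(\pi x)\,y^2(1-y)$. There are $c,h_0>0$ such that, for $h\le h_0$, any solution $u_h$ of any cellwise scheme satisfies
\[
\mathcal E:=h^2\sum_i|u_{h,i}-u(x_i)|\ \ge\
\begin{cases}ch&\mbox{if }0\le\eta\le h^3,\\ c&\mbox{if }\eta=-h/2 .\end{cases}
\]
\end{thrm}

\begin{proof}
\textit{The matrix.} Consider an isosceles cell with base values $v_1,v_2$ and apex value $v_3$. By reflection symmetry,
\[
a_K(v,v)=\alpha\,\delta_K(v)^2+\beta\,(v_2-v_1)^2,\qquad\delta_K(v):=v_3-\tfrac12(v_1+v_2),
\]
with $\alpha,\beta\ge0$. On the thick cells the coefficients are $\alpha_0=h/(2t)$ and $\beta_0=t/(2h)$. We keep the letters $\alpha,\beta$ for the thin cells. All the constants below are independent of $\alpha$ and $\beta$.

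Let $Dv(x)=\frac12\big(v(x+\frac h2)+v(x-\frac h2)\big)$. Suppose that a nodal vector samples a function $v(x)$ on one line and a function $w(x)$ on an adjacent line. The layer between them contributes
\begin{multline*}
\alpha(v-Dw)-\alpha D(w-Dv)+4\beta(1-D^2)v\\
=2\alpha D(v-w)+\alpha(1-D)^2v+4\beta(1-D^2)v
\end{multline*}
to the matrix-vector product on the first line, with $\alpha_0,\beta_0$ if the layer is thick.

\textit{A test vector.} Fix nonzero, nonnegative functions $\varphi\in C_c^\infty(0,1)$ and $\psi\in C_c^\infty(0,\frac13)$, and let $\zeta=\varphi(x)\psi(y)$. Put $\theta=\alpha/(\alpha+\alpha_0)$ and
\[
\gamma_1=\frac{\theta H}{t},\qquad\gamma_2=\frac{t+2\beta h}{H},\qquad\gamma_3=\frac{(\alpha+\alpha_0)h^3}{32H}.
\]
Let $\Sigma=|1-\gamma_1|+|\gamma_2-1|+\gamma_3$.

The midlines $y_{\ell+1/2}=\frac12(y_\ell+y_{\ell+1})$ are spaced by $H/2$. Define heights $\tilde y_\ell$ by keeping these midlines and giving the thick and thin layers the heights $\theta H$ and $(1-\theta)H$. Thus $\tilde y_\ell-y_\ell=(-1)^\ell(t-\theta H)/2$. Let $z\in V_h$ sample $\varphi(x)\psi(\tilde y_\ell)$ on line $\ell$. For small $h$ it vanishes near $\partial\Omega$.

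If $\bA$ is the matrix of the scheme, we have on line $\ell$
\begin{equation}\label{eq:Az}
\bA z=(F_{\ell-1/2}-F_{\ell+1/2})\,D\varphi+\psi(\tilde y_\ell)\,T\varphi .
\end{equation}
Here $T=(\alpha+\alpha_0)(1-D)^2+4(\beta+\beta_0)(1-D^2)$, and $F_{\ell+1/2}$ is $\psi(\tilde y_{\ell+1})-\psi(\tilde y_\ell)$ multiplied by $2\alpha_0$ or $2\alpha$, according to the layer. Since $\alpha_0\theta=\alpha(1-\theta)$, Taylor expansion gives, for both kinds of layers,
\begin{align*}
F_{\ell+1/2}&=h\gamma_1\big(\psi'(y_{\ell+1/2})+O(h^2)\big),\\
T\varphi&=\tfrac12hH\big(\gamma_3\varphi''''-\gamma_2\varphi''+O((1+\Sigma)h^2)\big).
\end{align*}
In particular, $|\bA z|\le C(1+\Sigma)h^2$ at every node.

\textit{Testing with the exact solution.} We compute $\Ih u\cdot\bA z$. Along each line the summands are smooth and compactly supported in $x$, so the sum may be replaced by $h^{-1}\int dx$ with an error of arbitrarily high order.

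For the first term of \eqref{eq:Az}, let $\Phi(y)=\int u(x,y)D\varphi(x)\,dx$. Summation by parts and the midpoint rule, which also applies to intervals of negative length, give
\begin{align*}
h^{-1}\sum_\ell F_{\ell+1/2}\big(\Phi(y_{\ell+1})-\Phi(y_\ell)\big)
&=\gamma_1\int_0^1\psi'\Phi'+O(h^2)\\
&=-\gamma_1\int_\Omega\zeta u_{yy}+O(h^2).
\end{align*}
For the second term, we pair the two lines bounding each thick layer. Both $y_\ell$ and $\tilde y_\ell$ are symmetric about its midline, so the first order terms cancel. Altogether,
\[
\Ih u\cdot\bA z=\int_\Omega\zeta\,(-\gamma_1u_{yy}-\gamma_2u_{xx}+\gamma_3u_{xxxx})+O\big((1+\Sigma)h^2\big).
\]

\textit{The load.} We have $l(\Ih\zeta)=\int_\Omega f\zeta+O(h^2)$. The load of a node away from the boundary is $\frac12hHf(x_i)+O(h^3)$. On line $\ell$,
\[
z-\Ih\zeta=\tfrac12(-1)^\ell(t-\theta H)\,\zeta_y+O(h^2).
\]
Pairing the lines again, we get $l(z-\Ih\zeta)=O(h^2)$.

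\textit{Conclusion.} Since $u_h\cdot\bA z=l(z)$ and $f=-\Delta u$,
\begin{multline*}
(\Ih u-u_h)\cdot\bA z=\int_\Omega\zeta\,\big[(1-\gamma_1)u_{yy}+(\gamma_2-1)(-u_{xx})+\gamma_3u_{xxxx}\big]\\
+O\big((1+\Sigma)h^2\big).
\end{multline*}
The functions $u_{yy}$, $-u_{xx}$ and $u_{xxxx}$ are positive on the support of $\zeta$. As $\eta\le h^3$, both $1-\gamma_1$ and $\gamma_2-1$ are at least $-Ch^2$. The left-hand side is at most $C(1+\Sigma)\mathcal E$. Therefore
\[
\mathcal E+h^2\ge c\,\frac{\Sigma}{1+\Sigma}.
\]
If $0\le\eta\le h^3$, then $1-\gamma_1=1-\theta+O(h^2)$ and $(1-\theta)\gamma_3=\alpha_0h^3/(32H)\ge ch^2$, so that $\Sigma\ge ch$. If $\eta=-h/2$, then $\gamma_2\ge t/H\ge5/4$, so that $\Sigma\ge1/4$.
\end{proof}

\begin{prpstn}
For this solution $u$, for $0<\eta\le h^3$ and small $h$, the tempered method satisfies
\[
\|u-u_\tau\|_{L^1(\Omega)}\ge ch,\qquad |u-u_\tau|_d\ge ch^{1/2}.
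\]
Both orders given by Theorem \ref{th:tfem} under Assumption \ref{ass:count} are thus sharp.
\end{prpstn}

\begin{proof}
Every node belongs to a thick cell, so $\mathcal E\le C\|u-u_\tau\|_{L^1(\Omega)}+Ch^2$. This gives the first bound. By \eqref{eq:tfemL2}, it also shows that $\mathcal E\to0$.

For a thin cell $K$, let $\zeta_K$ be the value of $\zeta$ on the midline of its layer, at the abscissa of its apex. In the sum $\sum_K\zeta_K\delta_K(u_\tau)$ over the thin cells, the coefficient of each nodal value is $\psi\,(1-D)\varphi=-\frac{h^2}8\zeta_{xx}+O(h^3)$. The sum therefore tends to $-\frac14\int_\Omega\zeta u_{xx}>0$, and the Cauchy--Schwarz inequality gives $\sum_K\delta_K(u_\tau)^2\ge ch^2$. On a thin cell,
\[
\int_Kd\,|\partial_yu_\tau|^2=\frac{h^2}{4\tau}\,\delta_K(u_\tau)^2,\qquad \tau=(2h)^3 .
\]
The thin cells thus contribute at least $ch$ to $|u_\tau|_d^2$. They contribute at most $Ch^2$ to $|u|_d^2$, since their total area is at most $h^2$. The second bound follows.
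\end{proof}

\subsection{Schemes with the standard stencil}

Finally, we allow the matrix to depend on the whole mesh and only prescribe its sparsity. Let $0<\eta\le h^3$. Let $\bA$ be any invertible symmetric matrix indexed by the interior nodes, such that $\bA_{ij}=0$ unless $i$ and $j$ belong to a common cell. For $w\in C_c^\infty(\Omega)$, let $l_w$ be the load vector of $-\Delta w$ and $w_h=\bA^{-1}l_w$. Fix a nonzero $\chi\in C_c^\infty(\Omega)$ and set
\[
\epsilon:=\max_{w\in\{\chi,\,y\chi\}}\Big(h^2\sum_i|w_{h,i}-w(x_i)|^2\Big)^{1/2}.
\]

\begin{thrm}\label{th:stencil}
There is $c>0$, depending only on $\chi$, such that $h+\epsilon\le c$ implies
\[
\kappa(\bA)\ge\frac{c}{h(\epsilon+h^3)} .
\]
In particular, second order accuracy requires a condition number of order at least $h^{-3}$, and a condition number $O(h^{-2})$ allows at most first order.
\end{thrm}

\begin{proof}
Consider a thin layer with lower line $y=Y$. Let $S$ be the set of interior nodes on or above its upper line, and let $w=(y-Y)\chi$. By the symmetry of $\bA$,
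\begin{equation}\label{eq:discgreen}
\sum_{i\in S}\big(\chi_{h,i}\,l_{w,i}-w_{h,i}\,l_{\chi,i}\big)
=\sum_{i\in S,\ j\notin S}\bA_{ij}\big(\chi_{h,i}w_{h,j}-w_{h,i}\chi_{h,j}\big).
\end{equation}
Up to $O(h+\epsilon)$, the left-hand side equals
\[
\int_{y>Y}(w\Delta\chi-\chi\Delta w)=\int_0^1\chi(x,Y)^2\,dx .
\]
The right-hand side only involves nodes of the layer, each a bounded number of times. At these nodes $|w|\le Ch^3$. By linearity, $|w_{h,i}|$ is therefore at most $Ch^3$ plus the nodal errors for $\chi$ and $y\chi$.

We sum \eqref{eq:discgreen} over the thin layers, whose node sets are disjoint. Since $|\chi_h|_2\le C/h$, the Cauchy--Schwarz inequality gives
\[
c\,h^{-1}\le C\|\bA\|_2\,h^{-2}(\epsilon+h^3).
\]
On the other hand, $|\chi_h|_2\ge c/h$ and $|l_\chi|_2\le Ch$, so that $\|\bA^{-1}\|_2\ge ch^{-2}$. The two bounds together give the result.
\end{proof}

\end{document}
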